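# Attractive walls and critical exponents of the bounded Kardar-Parisi-Zhang equation with positive non-linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kardar-Parisi-Zhang (KPZ) interface with a positive non-linearity and a lower wall depins through a transition in the so-called MN2 class. The robustness of this class has been inferred from simulations, which also suggest that a strongly attractive wall makes the transition first order beyond a tricritical point. Here the one-dimensional Langevin equation is treated rigorously. We prove that short-range walls, however attractive, all give the same order parameter up to constant factors. The transition is therefore always continuous, and there is no tricritical point. We also prove the strict bounds $0<\theta_n<1/3$ and $0<\beta_n<1/2$. For the lattice model in which the tricritical point was reported, we show in every dimension that attraction is irrelevant up to an explicit threshold, at which the pinned configuration becomes absorbing.

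## I. Introduction

A growing interface pushed against a substrate may either stay pinned or escape. When the growth is of KPZ type [1], the critical behavior depends on the sign of the non-linearity relative to the side of the wall [2]. A positive non-linearity with a lower wall defines the MN2 class, also called bKPZ+. It appears in non-equilibrium wetting and in sequence alignment [3].

Muñoz, de los Santos and Achahbar [4] simulated two discrete models in this class. They found that the order parameter $n=e^{-h}$ decays at criticality with exponent $\theta_n=0.215(5)$, and vanishes on approaching the critical point with exponent $\beta_n=0.325(5)$. Weak attraction to the wall left these values unchanged. Strong attraction gave a first-order transition, with a tricritical point at attractiveness $b=-0.42(1)$. They left an analytical treatment of the Langevin equation as an open problem.

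Later work refined the estimate to $\theta_n=0.228(5)$ [5], integrated the Langevin equation numerically [6], and supplied mean-field approximations [6,7]. The tricritical point became part of the accepted phase diagram [8,9], and was studied at mean-field level in [10]. An earlier remark in [11], that a positive non-linearity allows only continuous transitions, points the other way.

In this paper we prove:

i) universality of the order parameter, up to constant factors, over short-range walls of arbitrary attraction, which rules out the tricritical point for the Langevin equation;

ii) strict bounds on $\theta_n$ and $\beta_n$;

iii) an explicit version of i) for the first lattice model of [4], in any dimension.

The representation by directed polymers with a free starting point is familiar from [2,3], and ladder times and Wald's identity are classical tools for random walks [12]. The facts about the free KPZ equation that we borrow are listed in Sec. III A.

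## II. The MN2 class

After a change of units, the equation with positive non-linearity reads

$$\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+a+F(h)+\xi,\qquad h(0,x)=0,\tag{1}$$

where $x\in\mathbb R$ and $\xi$ is space-time white noise. In the Cole-Hopf convention the free interface has zero velocity at $a_c=1/24$. We write $\varepsilon=a_c-a$ and take $0\le\varepsilon\le 1/96$.

The usual wall force is

$$F(h)=b\,e^{-p_0h}+c_0\,e^{-2p_0h},\qquad p_0>0,\tag{2}$$

with either $c_0>0$ and any real $b$, or $c_0=0$ and $b>0$. The wall is attractive when $b<0$. More generally, we call a locally Lipschitz $F$ a *short-range wall* if, for some $p\in(0,1)$ and $r,C>0$,

$$|F(h)|\le Ce^{-ph}\quad(h\ge0),\qquad C^{-1}e^{p|h|}-C\le F(h)\le Ce^{r|h|}\quad(h\le0).$$

All the forces (2) qualify.

The field $Z=e^h$ obeys $\partial_tZ=\frac12\partial_x^2Z+aZ+G(Z)+Z\xi$, with $G(z)=zF(\ln z)$. For all $z>0$,

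$$G(z)\ge cz^{1-p}-Cz,\qquad -Cz^{1-p}\le G(z)\le C(z^{1-p}+z^{-r}).\tag{3}$$

Here and below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the wall, but never on $t$ or $\varepsilon$.

By a solution we mean a positive continuous $Z$ that satisfies Duhamel's formula, Eq. (6) below, with absolutely convergent integrals. For the forces (2), one is obtained by freezing $G$ below $z=1/k$ and letting $k\to\infty$. The approximations are monotone in $k$, and the bounds (7) and (12) below hold uniformly. Uniqueness is not used.

We average the order parameter over time:

$$\bar n_F(t,\varepsilon)=\frac1t\sum_{s=1}^t\big\langle e^{-h(s,0)}\big\rangle ,\qquad t=1,2,\dots$$

This does not alter a power law with exponent below one. The exponents are defined by $\bar n_F(t,0)\sim t^{-\theta_n}$ and $\bar n_F(\infty,\varepsilon)\sim\varepsilon^{\beta_n}$. We do not assume that the corresponding limits exist. Statements about exponents hold for both the upper and the lower limits.

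**Theorem 1.** *Let $F$ and $F'$ be any two short-range walls. For all $t\ge1$ and $0\le\varepsilon\le1/384$,*

$$\bar n_F(t,\varepsilon)\le C\,\bar n_{F'}(t,4\varepsilon).$$

*In particular, at $a=a_c$ the two order parameters are within constant factors of each other at all times. Moreover, if the two interfaces are driven by the same noise at $a=a_c$, then*

$$P\big(|h_F(t,0)-h_{F'}(t,0)|>2(\ln t)^3\big)\to0\qquad(t\to\infty).$$

**Theorem 2.** *There is $\kappa>0$, independent of the wall, such that for every short-range wall, with $t_\varepsilon=\min(t,\varepsilon^{-3/2})$,*

$$c\,t_\varepsilon^{-1/3+\kappa}\le\bar n_F(t,\varepsilon)\le C\,t_\varepsilon^{-\kappa}.$$

Thus $\theta_n$ and $\beta_n$ do not depend on the wall, and they satisfy $0<\theta_n<1/3$ and $0<\beta_n<1/2$. For every $b$ the transition takes place at $a_c$ and is continuous.

## III. Directed-polymer considerations

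### A. The free equation

Fix an observation point $(t,0)$ and measure time $s$ backwards from it. Let $K(s,y;s',y')$, $s<s'$, be the Green's function of the linear equation $\partial_tZ=\frac12\partial_x^2Z+a_cZ+Z\xi$ between these two backward times. Its law does not depend on $t$. Let $\mathcal F_s$ be generated by the noise at backward times in $[0,s]$, and let $g_s$ be the heat kernel.

For a probability measure $\mu$, set

$$K^\mu_s(dy')=\int\mu(dy)K(0,y;s,y')\,dy',\qquad m^\mu_s=K^\mu_s(\mathbb R),\qquad M_s^\mu=\ln m_s^\mu,\qquad \rho^\mu_s=K^\mu_s/m^\mu_s.$$

We omit $\mu$ when it is $\delta_0$. We write $x_\pm=\max(\pm x,0)$, $x\wedge y=\min(x,y)$, and $\|\cdot\|_q$ for the $L^q$ norm.

The following facts are known.

**(a)** [13] The kernel is positive and continuous, satisfies the Chapman-Kolmogorov identity, and has mean $e^{(s'-s)/24}g_{s'-s}$. Its law is invariant under translations and spatial reflection, and it is independent over disjoint time intervals. Over bounded time intervals, $K/g$ and $g/K$ have bounded moments of all orders, and are almost surely bounded by polynomials in $y,y'$. Consequently $e^{-s/24}m_s^\mu$ is a continuous martingale, and after a stopping time $\tau$ the polymer restarts from $\rho^\mu_\tau$ in fresh noise.

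**(b)** [14] For $s\ge1$ and every $q$,

$$\|M_s\|_q\le C_qs^{1/3},\qquad \big\|\ln K(0,0;s,y)+y^2/2s\big\|_q\le C_qs^{1/3}.$$

For every $A$, $\inf_{s\ge1}P(M_s\ge As^{1/3})>0$.

**(c)** [15,16] If $B$ is an independent two-sided standard Brownian motion, then $\int K(0,y;1,y')e^{B(y')}dy'=e^{H+\tilde B(y)}$. Here $\tilde B$ is again such a motion, and $\langle H\rangle=0$.

**(d)** [17] $\langle\prod_{i\le k}m_s^{\delta_{y_i}}\rangle=e^{ks/24}E\exp\sum_{i<j}L_{ij}$, where $L_{ij}$ are the intersection local times up to time $s$ of independent Brownian motions started at the $y_i$.

Two observations transfer estimates from a point to an arbitrary $\mu$. First, Jensen's inequality gives

$$\|(M^\mu_s)_-\|_q\le C_qs^{1/3}\quad(s\ge1),\qquad \langle(m_s^\mu)^{-q}\rangle\le\langle m_s^{-q}\rangle.\tag{4}$$

Second, if $Y(y)\ge0$ and $P(Y(y)\ge x)\ge\pi$ for every $y$, then

$$P\Big(\int Y\,d\mu\ge\pi x/2\Big)\ge\pi/2,\tag{5}$$

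because $\mu\{Y\ge x\}$ is at most one and has mean at least $\pi$.

Now return to the equation with a wall. Put $Z_s(y)=Z(t-s,y)$ and $u(s)=\int Z_s\,dK_s$. Duhamel's formula says that $u$ is absolutely continuous, with

$$u(0)=Z(t,0),\qquad u(t)=m_t,\qquad -u'(s)=\int\big[G(Z_s)-\varepsilon Z_s\big]\,dK_s .\tag{6}$$

The same holds from any other observation point. Since $G(z)\ge-Cz$,

$$Z(t,0)\ge e^{-Cs}u(s),\qquad 0\le s\le t.\tag{7}$$

### B. Ladder times

Let $\Delta(\mu,\varepsilon)$ be the first integer $k\ge1$ with $M^\mu_k-\varepsilon k\ge1$, and define

$$R(t,\varepsilon)=\sup_\mu\big\langle\Delta(\mu,\varepsilon)\wedge t\big\rangle .$$

This quantity does not involve the wall. We shall show that $R/t$ controls the order parameter from both sides.

**Lemma 1.** *Uniformly in $\mu$ and $\varepsilon$, $P(\Delta>k)\le Ck^{-c}$ for $1\le k\le\varepsilon^{-3/2}$.*

*Proof.* Let $k_i=8^i$ and $D_i=2^{-i}(M^\mu_{k_i})_-$. By (4), $\langle D_i\rangle\le C$ and $\langle D_{i+1}|\mathcal F_{k_i}\rangle\le D_i/2+A_0$ for a constant $A_0$.

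Suppose $k_{i+1}\le\varepsilon^{-3/2}$, so that $\varepsilon k_{i+1}\le2^{i+1}$. If $D_i\le4A_0$, an increase of $M^\mu$ by $(4A_0+3)2^i$ between $k_i$ and $k_{i+1}$ forces $\Delta\le k_{i+1}$. By (b) and (5), this increase has conditional probability at least some $\pi>0$, for all $i$ beyond a fixed $i_0$.

Put $\eta=\pi/2A_0$. On $\{\Delta>k_i\}$, the conditional mean of $(1+\eta D_{i+1})1_{\Delta>k_{i+1}}$ is at most

- $1-\pi/2+\eta D_i/2$, if $D_i\le4A_0$;
- $1+\frac34\eta D_i$, if $D_i>4A_0$.

Both are at most $\lambda(1+\eta D_i)$ for a fixed $\lambda<1$. Hence $P(\Delta>8^i)\le C\lambda^i$. ∎

### C. Nucleation

An attractive wall keeps the interface low, but it cannot prevent droplets from forming. Below, a *stationary field* is a translation-covariant function of the noise that does not depend on $t$ or $\varepsilon$.

**Lemma 2.** *There is a stationary field $V(s,y)>0$, determined by the noise in $[s,s+1]$, such that $Z_s\ge V(s,\cdot)$ for $s\le t-1$. All its negative moments are finite, and $Y=\int_0^1V(s,y)\,dy$ satisfies $\langle Y^k\rangle\ge e^{ck^2-Ck}$.*

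*Proof.* The first bound in (3), inserted in (6), gives $Z(t,0)\ge c\int_{\delta/2}^\delta ds\int Z_s^{1-p}dK_s$ for $\delta\le\frac12\wedge t$. Jensen's inequality for the probability measure $(2/\delta)g_s(y)\,dy\,ds$ yields

$$\ln Z(t,0)\ge\ln(c\delta/2)+\overline{\ln(K/g)}+(1-p)\,\overline{\ln Z},$$

where the bars denote averages with respect to this measure.

Iterate this at every point, with $\delta_k=2^{-k-2}$ at step $k\ge0$. The remainder is $(1-p)^k$ times an average of $\ln Z$. This average is bounded below uniformly in $k$, by (7) with $s=t$ and the polynomial bounds in (a). Thus, for $s\le t-\frac12$,

$$\ln Z_s(y)\ge\sum_{k\ge0}(1-p)^k\big[\ln(c\delta_k/2)+\Theta_k\big]=:\ln V_0(s,y).$$

Each $\Theta_k$ is an average of terms $\ln(K/g)$ from the time window $[s,s+\frac12]$, with deterministic weights. The numbers $p(1-p)^k$ sum to one. Jensen's inequality therefore bounds $\langle V_0^{-q}\rangle$ by a constant times $\sup\langle(K/g)^{-q/p}\rangle<\infty$.

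Set

$$V(s,y)=c\int K(s,y;s+\tfrac12,y')\,V_0(s+\tfrac12,y')\,dy'.$$

By (7) this is a lower bound for $Z_s$. Its negative moments are finite by Jensen's inequality and independence.

To bound $\langle Y^k\rangle$, first average $Y$ over $V_0$, which can only decrease the $k$th moment. Then use (d) and $E e^{\sum L_{ij}}\ge e^{\sum EL_{ij}}$, noting that $EL_{ij}\ge c$ for starting points in $[0,1]$. ∎

**Lemma 3.** *For every $L>0$ there are $T$, $\pi>0$, and a stationary field $V_T(s,y)\ge0$ determined by the noise in $[s,s+T]$, with the following properties. For $s\le t-T$ we have $Z_s\ge V_T(s,\cdot)$. For every probability measure $\mu$,*

$$P\Big(\int V_T(s,y)\,\mu(dy)\ge L\Big)\ge\pi .$$

*Proof.* By (3) and Young's inequality, $G(z)-\varepsilon z\ge-z/48-C$. For $\sigma\ge1$ and $T=\sigma+1\le t$, Eq. (6) and Lemma 2 give

$$Z(t,0)\ge\Big[e^{-\sigma/48}\int V(\sigma,\cdot)\,dK_\sigma-C\int_0^\sigma e^{-s/48}m_s\,ds\Big]_+=:V_T(0,0).$$

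Average the bracket over the noise in $[0,\sigma]$. The result is at least

$$e^{\sigma/48}\Big(\int g_\sigma V(\sigma,\cdot)\,dy-C\Big)\ge e^{\sigma/48}\big(c\sigma^{-1/2}Y-C\big).$$

Therefore $\langle V_T\rangle\ge e^{\sigma/48}P(Y\ge C\sqrt\sigma)$. If this stayed bounded as $\sigma\to\infty$, then $Y$ would have a Gaussian tail, contradicting Lemma 2.

We can therefore choose $T$ and $H$ with $\langle V_T\wedge H\rangle\ge2L$. The variable $\int(V_T\wedge H)\,d\mu$ is at most $H$ and has mean at least $2L$. It is thus at least $L$ with probability at least $L/H$. ∎

## IV. Comparison of walls

We prove that, for every short-range wall,

$$c\,R(t,\varepsilon/2)\le t\,\bar n_F(t,\varepsilon)\le C\,R(t,2\varepsilon).\tag{8}$$

The first statement of Theorem 1 follows at once. Since the law of $K$ does not depend on the observation time, we realize all observation times with the same backward noise.

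### A. Upper bound

Let $v=e^{-\varepsilon s}u$. The bound $G(z)\ge-Cz^{1-p}$ and Hölder's inequality give $(v^p)'\le C_1e^{p(M_s-\varepsilon s)}$. Hence, for every $\tau\le t$,

$$Z(t,0)^p\ge e^{p(M_\tau-\varepsilon\tau)}\Big[\Big(\int Z_\tau\,d\rho_\tau\Big)^p-C_1Q(\tau)\Big],\tag{9}$$

where

$$Q(\tau)=\int_0^\tau e^{p[M_s-M_\tau+\varepsilon(\tau-s)]}\,ds.$$

The whole effect of the attraction is contained in $Q$. We show that $Q$ is often bounded when $M$ reaches a record.

**Records.** Put $\Lambda_s=M_s-2\varepsilon s$. Let $\tau_i$ be the first real time $s\ge1$ at which $\Lambda_s=\Lambda_1+i$, and let $d_i=\tau_{i+1}-\tau_i$. Given $\mathcal F_{\tau_i}$, the duration $d_i$ is at most $\Delta(\rho_{\tau_i},2\varepsilon)$ in fresh noise.

Since $\Lambda_s\le\Lambda_{\tau_{i+1}}$ on $[\tau_i,\tau_{i+1}]$, we have $Q(\tau_i)\le Q_i$ whenever $\tau_i<\infty$, where

$$Q_0=Q(1),\qquad Q_{i+1}=e^{-p}Q_i+I_i,\qquad I_i=d_i\wedge(p\varepsilon)^{-1}.$$

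We set $I_i=0$ if $\tau_i=\infty$. By (4), $\langle Q_0\rangle\le C$. By Lemma 1, the $I_i$ have bounded conditional moments of some order $\alpha\in(0,1)$. It follows that

$$\sup_j\langle Q_j^\alpha\rangle\le C,\qquad \langle Q_{j+\ell}^\alpha|\mathcal F_{\tau_j}\rangle\le e^{-\alpha p\ell}Q_j^\alpha+C_2 .\tag{10}$$

**Successful records.** Fix $Q_*$ and $L$ by $Q_*^\alpha=2(C_2+1)$ and $L^p=C_1Q_*+1$. Take $T$ and $\pi$ from Lemma 3. Call $i$ *successful* if

$$\tau_i<\infty,\qquad Q_i\le Q_*,\qquad \int V_T(\tau_i,\cdot)\,d\rho_{\tau_i}\ge L.$$

By (9), a successful $i$ gives $h(t,0)\ge\Lambda_1+i$ for every observation time $t\ge\tau_i+T$.

For $w\le i$, let $E(i,w)\in\mathcal F_{\tau_i}$ be the event that $\tau_i<\infty$ and no successful $j\ge i-w$ has $\tau_j+T\le\tau_i$. We claim that

$$P(E(i,w))\le Ce^{-c\sqrt w}.\tag{11}$$

We may assume that $w$ is large. Let $\ell=\lceil\sqrt w\,\rceil$, and place $\lfloor w/2\ell\rfloor$ consecutive blocks $[j,j+2\ell]$ inside $[i-w,i]$. By (10), outside an event of probability $Cwe^{-\alpha p\ell}$, we have $Q_j\le e^{p\ell}$ at the left end of every block.

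Consider a block with $Q_j\le e^{p\ell}$.

1. By (10), $Q_{j+\ell}\le Q_*$ with conditional probability at least $\frac12$.
2. In that case either $\tau_{j+\ell}=\infty$, or Lemma 3 makes $j+\ell$ successful with conditional probability at least $\pi$.
3. By Doob's inequality, $\tau_{j+2\ell}<\tau_{j+\ell}+T$ has conditional probability at most $e^{T/24-\ell}\le\pi/2$.

So the block excludes $E(i,w)$ with conditional probability at least $\pi/4$, through an event in $\mathcal F_{\tau_{j+2\ell}}$. This proves (11).

**Summation.** Let $\Upsilon=e^{-\Lambda_1}+1/V(0,0)$. It is $\mathcal F_1$-measurable and has bounded moments. For an observation time $s\in[\tau_i,\tau_{i+1})$,

$$e^{-h(s,0)}\le\Upsilon\big(e^{-i/2}+1_{E(i,\lfloor i/2\rfloor)}\big).$$

The number of such integers $s\le t$ is at most $1+d_i\wedge t$. Its conditional mean given $\mathcal F_{\tau_i}$ is at most $2R(t,2\varepsilon)$. Summing over $i$, with (11) and the Cauchy-Schwarz inequality, proves the upper bound in (8).

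### B. Lower bound

In this subsection the interface has drift parameter $2\varepsilon$, and we bound $R(t,\varepsilon)$.

**A linear majorant.** With $q=2(1-p)/p$, Young's inequality and (3) give

$$G(z)\le(1+s)^{-2}z+C(1+s)^q(1+z^{-r}).$$

Let $t$ be an integer and $s\in[j,j+1)$ with $j<t$. Then

$$Z_s(y)\ge\tilde V(s,y):=\min\Big\{V(s,y),\ c\int K(s,y;j+1,y')\,dy'\Big\}.$$

The first bound applies if $j\le t-2$, and the second, by (7), if $j=t-1$. Define

$$X_j(y)=\int K(j,y;j+1,y')\,dy'+\int_j^{j+1}\!ds\int K(j,y;s,y')\big[1+\tilde V(s,y')^{-r}\big]dy',$$

and $x_j=\int X_j\,d\rho_j^\mu$. The field $X_j$ depends only on the noise in $[j,j+2]$, and $\langle x_j|\mathcal F_j\rangle\le C$. Gronwall's inequality applied to (6) yields

$$Z(t,0)\le CU_t,\qquad U_t^\mu=\sum_{j<t}(1+j)^qe^{-2\varepsilon j}m_j^\mu\,x_j .\tag{12}$$

The functional $U^\mu_t$ is linear in $\mu$. If $U_t^\mu\le A$, then $U_t^{\delta_y}\le2A$ on a set of $y$ of $\mu$-measure at least $\frac12$. Hence

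$$P(U_t^\mu\le A)\le2P(U_t\le2A)\le C_A\langle e^{-h(t,0)}\rangle.\tag{13}$$

**One trial.** Start from $\mu$ and put $\Lambda_k=M_k^\mu-\varepsilon k$. Stop at the first integer $\vartheta=k\ge1$ at which one of two things happens:

- $\Lambda_k\ge1$; or
- $j=k-2\ge0$ satisfies $(1+j)^{q+2}e^{-2\varepsilon j}m^\mu_jx_j>e^A$.

This is a stopping time, and $\vartheta\le\Delta(\mu,\varepsilon)$. If $\vartheta>s+1$, then $U_s^\mu\le2e^A$. Thus (13) gives

$$\langle\vartheta\wedge t\rangle\le2+C_A\,t\,\bar n_F(t,2\varepsilon).\tag{14}$$

Define the gain $\Gamma=\Lambda_\vartheta\wedge1$, with $\Gamma=1$ if $\vartheta=\infty$. We show that $\langle\Gamma\rangle\ge\frac12$ for a large fixed $A$, uniformly in $\mu$ and $\varepsilon$.

The variables $\zeta_j=(\ln x_j)_++(M^\mu_{j+2}-M^\mu_j)_-$ satisfy $\langle e^{\zeta_j/2}\rangle\le C$, by (4). So $\Xi=\sup_j[\zeta_j-4\ln(1+j)]_+$ also satisfies $\langle e^{\Xi/2}\rangle\le C$. If the trial stops by the second rule, then

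$$\Lambda_\vartheta>A-1-\Xi-\big[(q+6)\ln(1+j)-\varepsilon j\big]\ge A-\Omega,$$

where

$$\Omega=1+\Xi+(q+6)\ln\big(1+\Delta\wedge\tfrac{q+6}{\varepsilon}\big).$$

By Lemma 1, $\langle\Omega^2\rangle\le C$. Since $\Gamma\ge1-(\Omega+1-A)_+$, the claim follows.

**Repeated trials.** Repeat the trial, each time from the current endpoint distribution. Let $J$ be the first trial at which the gains sum to at least one, or which never ends. Up to $J$ the sum of the gains is at most two, so optional stopping gives $\langle J\rangle\le4$.

The time $\Delta(\mu,\varepsilon)$ is at most the total duration of these $J$ trials. Therefore $R(t,\varepsilon)$ is at most four times the right side of (14). The additive constant can be absorbed, because (12) implies $\langle e^{-h(1,0)}\rangle\ge c$. This completes the proof of (8).

### C. Heights

Let $\varepsilon=0$ and $M^*=\max_{1\le s\le t}M_s$. Equation (12) and Markov's inequality give $h(t,0)\le M^*+C\ln t$ with probability tending to one.

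For the converse, take $i$ with $\tau_i\le t<\tau_{i+1}$, so that $M^*<M_1+i+1$. By Doob's inequality, $i\le t$ with probability tending to one. Let $w=\lfloor(\ln t)^3/2\rfloor$. By (11), the union of the events $E(i',w)$ over $w\le i'\le t$ has vanishing probability.

Outside this union, $h(t,0)\ge M_1+i-w$ if $i\ge w$. If $i<w$, we use $h(t,0)\ge\ln V(0,0)$. In both cases $h(t,0)\ge M^*-(\ln t)^3$ with probability tending to one. Since $M^*$ does not depend on the wall, Theorem 1 follows. ∎

## V. Bounds on the exponents

The upper bound in Theorem 2 follows from (8) and Lemma 1. For the lower bound, write $\Delta=\Delta(\delta_0,0)$. We shall prove that, for some $\kappa>0$,

$$P(\Delta>t)\ge ct^{-1/3+\kappa}.\tag{15}$$

Set

$$P_k=P(\Delta>2^k),\qquad b_k=2^{k/3}P_k,\qquad S_k=\sum_{i=0}^kb_i,\qquad\tilde b_k=\sum_{i=0}^k2^{(i-k)/6}b_i .$$

Note that $b_0>0$, since $\langle m_1\rangle<e$.

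### A. A martingale above the free energy

Define

$$W_j=E_B\ln\int e^{B(y)}K_j(dy),$$

where $E_B$ averages over the Brownian motion only. Jensen's inequality gives $M_j\le W_j\le\ln\int e^{|y|/2}dK_j$, so $W_j$ is integrable. By (c), it is a martingale with $W_0=0$. Optional stopping gives

$$\langle W_\Delta;\Delta\le2^k\rangle=-\langle W_{2^k};\Delta>2^k\rangle\le\langle(M_{2^k})_-;\Delta>2^k\rangle.$$

Decompose $M_{2^k}$ into its increments over the intervals $[2^i,2^{i+1}]$. By (4) and Minkowski's inequality,

$$\|(M_{2^k})_-1_{\Delta>2^k}\|_2\le C\sum_{i\le k}2^{i/3}P_i^{1/2}.$$

Two applications of the Cauchy-Schwarz inequality then give

$$\langle(M_{2^k})_-^2;\Delta>2^k\rangle\le C2^{k/3}\tilde b_k,\qquad \langle W_\Delta;\Delta\le2^k\rangle\le C\tilde b_k .\tag{16}$$

Since $W_\Delta\ge1$ and $P(\Delta=1)>0$, we get $\tilde b_k\ge c$. The strict inequality comes from the fact that $W_\Delta$ is usually much larger than one, because the polymer is spread out in space.

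### B. The gain from spatial spreading

Let $N=2^i$, and let $y_0$ be a median of $\rho_N$. For integers $2N\le j\le4N$, define

$$f_j^\pm=\ln K_j\{y:\pm(y-y_0)\ge N^{2/3}\}-M_N.$$

By (b) and Jensen's inequality on $[k^{2/3},2k^{2/3}]$, the negative part of $\ln K_k[k^{2/3},\infty)$ has $L^4$ norm at most $Ck^{1/3}$. Average this over starting points in the relevant half-line. Conditionally on $\mathcal F_N$, we obtain

$$\|(f^\pm_{2N})_-\|_4\le CN^{1/3},\qquad\|(f^\pm_{j'}-f^\pm_j)_-\|_4\le C(j'-j)^{1/3}\quad(j<j').$$

Every $j$ is reached from $2N$ by dyadic steps of distinct lengths. Therefore

$$\Big\|\max_j(f_j^\pm)_-\Big\|_4\le CN^{1/3}+C\sum_{2^l\le2N}(2N/2^l)^{1/4}\,2^{l/3}\le CN^{1/3}.$$

For $A\ge1$, let $\mathcal B_i$ be the event that $\Delta>N$ and either $M_N$ or some $f_j^\pm$ is below $-AN^{1/3}$. The last estimate and (16) give

$$P(\mathcal B_i)\le CA^{-2}2^{-i/3}\tilde b_i.$$

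Suppose that $2N<\Delta\le4N$ and that $\mathcal B_i$ does not occur. The measure $K_\Delta$ has mass at least $e$, so one of the two half-lines cut at $y_0$ has mass at least one. On the opposite side, the part at distance at least $N^{2/3}$ from $y_0$ has mass at least $e^{-2AN^{1/3}}$.

Let $X$ and $X'$ be the averages of $B-B(y_0)$ over these two sets, with respect to $K_\Delta$. Under $E_B$ they are independent centered Gaussian variables, and $\operatorname{Var}X'\ge N^{2/3}$. Jensen's inequality on each set gives

$$W_\Delta\ge E_B\max(X,\,X'-2AN^{1/3})=E_B(X'-X-2AN^{1/3})_+\ge c_AN^{1/3}.$$

### C. Conclusion of the proof

Insert this into (16):

$$C\tilde b_k\ge c_A\sum_{i\le k-2}2^{i/3}\big[P_{i+1}-P_{i+2}-P(\mathcal B_i)\big]\ge c_A\big[(2^{-1/3}-2^{-2/3}-CA^{-2})S_k-b_k-1\big].$$

Choose $A$ large. Since $\tilde b_k\ge b_k$ and $\tilde b_k\ge c$, we obtain $S_k\le C_3\tilde b_k$.

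For any $\ell\le k$, we have $\tilde b_k\le S_k-S_{k-\ell}+2^{-\ell/6}S_k$. Fix $\ell$ with $C_32^{-\ell/6}\le\frac12$. Then

$$S_k-S_{k-\ell}\ge S_k/2C_3,$$

so $S_k$ grows exponentially in $k$. On the other hand, $S_k-S_{k-\ell}\le\ell\,2^{k/3}P_{k-\ell}$. This proves (15).

Increasing $\varepsilon$ can only increase the ladder time. So (8) and (15) give the lower bound of Theorem 2 for $t\le\varepsilon^{-3/2}$.

For larger $t$, take $T=\varepsilon^{-3/2-\eta}$ with $\eta>0$ small. The moment bounds in (b), with $q$ large, give

$$P\big(\Delta(\delta_0,\varepsilon/2)=\infty\big)\ge P(\Delta>T)-\sum_{j>T}P(M_j\ge\varepsilon j/2)\ge cT^{-1/3+\kappa}-C\varepsilon^{10}.$$

For small $\varepsilon$ this is at least $c\,\varepsilon^{1/2-3\kappa/4}$. The remaining values of $\varepsilon$ follow by monotonicity. With (8), and after decreasing $\kappa$, Theorem 2 follows. ∎

## VI. A discrete model

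The tricritical point of [4] was observed in a lattice model, called Model 1 there. In terms of the distance $D_t(x)\ge0$ from the wall, its update rule is

$$D_{t+1}(x)=\max\Big\{0,\ \max_{|y-x|\le1}\big[D_t(y)+\omega_t(y)+b\,\delta_{D_t(y),0}-\gamma1_{y\ne x}\big]\Big\},\qquad D_0=0.$$

The $\omega_t(y)$ are independent and identically distributed, and include the drift. The constant $b\le0$ is the attractiveness. We allow any law for $\omega$, any $\gamma\ge0$, and any lattice $\mathbb Z^d$.

Let $\bar\varrho_b(t)$ and $\bar n_b(t)$ be the averages over $0\le s<t$ of the contact density $P(D_s(0)=0)$ and of $\langle e^{-D_s(0)}\rangle$, respectively.

**Theorem 3.** *If $P(\omega>-b)=0$, then $D\equiv0$. Otherwise, for every $t$ and every drift,*

$$\bar\varrho_0(t)\le\bar\varrho_b(t)\le\bar n_b(t)\le\frac{\bar\varrho_0(t)}{1-\langle e^{-(\omega+b)_+}\rangle}.$$

*Proof.* The first statement is immediate. The first two inequalities hold because attraction only lowers $D$, and $e^{-D}\ge\delta_{D,0}$.

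Consider paths that go backwards from the observation point, where a step from $x$ to $y$ has weight $\omega(y)-\gamma1_{y\neq x}$. Let $M_s$ be the largest weight of a path with $s$ steps, and let $\Delta$ be the first $s$ with $M_s>0$. For $b=0$, iterating the rule gives $D_t(0)=\max_{0\le s\le t}M_s$. Hence $t\bar\varrho_0(t)=\langle\Delta\wedge t\rangle$.

At time $\Delta$, restart from the endpoint of an optimal path, and repeat. This produces independent, identically distributed pieces with durations $\Delta_k$, possibly infinite.

The weight of a piece is positive, while each of its proper initial portions has weight at most zero. Read in physical time, therefore, a piece has strictly positive partial sums. If $D>0$ at its physical beginning, then $D$ stays positive along it and never feels the attraction. Moreover, $D$ increases by at least the weight of the piece.

Let $\omega^{(k)}$ be the weight of the first backward step that stays at the starting site of piece $k$. If $\omega^{(k)}+b>0$, then $\Delta_k=1$ and the piece has weight at least $\omega^{(k)}$. Also, $D\ge\omega^{(k)}+b>0$ at the backward starting point of that piece, whatever happened earlier.

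Apply this to the last such piece completed by time $s$, and follow the other pieces up to the observation point. If exactly $k$ pieces have been completed, we get

$$D_s(0)\ge\sum_{i\le k}(\omega^{(i)}+b)_+ .$$

There are at most $\Delta_{k+1}\wedge t$ such times $s<t$. By independence,

$$t\bar n_b(t)\le\langle\Delta\wedge t\rangle\sum_{k\ge0}\langle e^{-(\omega+b)_+}\rangle^k,$$

which is the last inequality. ∎

Let $b_t=-\operatorname{ess\,sup}\omega$. For every $b>b_t$, the critical point, the order of the transition and the order-parameter exponents are those of the non-attractive wall. For $b\le b_t$ the pinned configuration is absorbing. If the noise is unbounded above, there is no such threshold.

This suggests an explanation of the value found in [4]. There $\omega=-(a+\eta)$, with $\eta$ uniform, so $b_t=a+\min\eta$. The reported $a_c=1.57433(2)$ cannot hold with the stated range $\eta\in[0,1]$, since the interface would then never leave the wall. If the lower end of the range actually used was $-2$, then $b_t=-0.42567(2)$, in agreement with the measured $-0.42(1)$. The offset is our inference, and Theorem 3 does not depend on it.

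## VII. Discussion

Table I compares the results with the numerical picture.

| | Simulations | Proved here for Eq. (1) |
|---|---|---|
| $\theta_n$ | $0.215(5)$ [4], $0.228(5)$ [5] | $0<\theta_n<1/3$, the same for all walls |
| $\beta_n$ | $0.325(5)$ [4] | $0<\beta_n<1/2$, the same for all walls |
| Strong attraction | first order, with a tricritical point [4,8,9] | continuous, with the same exponents |

*Table I. The MN2 class in one dimension.*

The mechanism behind Theorem 1 is contained in Lemma 3. In the variable $Z$, the attraction removes mass at a sublinear rate, while the mean mass of a free droplet grows exponentially even at $a=a_c$. Droplets may be very rare, but every record of the polymer free energy gives a new chance to use one. The constants grow with the attraction, so in a simulation the pinned state may be long-lived enough to imitate a first-order transition.

Several questions remain open here. We have not computed $\theta_n$, and our $\kappa$ is not explicit, so the value $2/9$ contemplated in [4] is neither confirmed nor excluded. Theorem 3 reduces the attractive lattice model to the non-attractive one, but does not determine the exponents of the latter. The restricted solid-on-solid models reviewed in [9] are not covered by our proofs. Our results suggest that their first-order line for positive non-linearity is also a crossover, as long as nucleation is possible.
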